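\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
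\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The graph of the polar map]{Non-quasi-homogeneous singularities of projective hypersurfaces and the graph of the polar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\PP^n$ be a hypersurface with isolated singularities. We give a formula for the ideal of the graph of its polar map, and a necessary and sufficient condition for this graph to be arithmetically Cohen-Macaulay. This answers, in every dimension, questions raised for plane curves by Andrade, Beorchia, Dimca and Mir\'o-Roig. The key is the way in which the Milnor scheme of $V$ varies with the hyperplane at infinity. We also show that over a general ordinary $m$-fold point of a plane curve the graph fails to be a Cohen-Macaulay scheme exactly when $m=\lfloor k^2/4\rfloor+1$ with $k\ge6$.
\end{abstract}

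\maketitle

\section{Introduction}
This paper is concerned with the polar map $\nabla f:\PP^n\dashrightarrow\PP^n$ of a hypersurface $V=V(f)$ of degree $d$ with isolated singularities, and with the closure $S_f\subset\PP^n\times\PP^n$ of its graph. Let $y_0,\dots,y_n$ be coordinates on the second factor. There are inclusions
\[
S_f\subseteq Z_f\subseteq\sK,
\]
where $Z_f$ is defined by the Jacobian syzygies of $f$, read as linear forms in $y$, and the \emph{Koszul hull} $\sK$ is defined by the Koszul syzygies only. We write $I_S\supseteq I_Z\supseteq I_K$ for the three ideals.

Andrade, Beorchia, Dimca and Mir\'o-Roig proved in \cite{ABDM} that the non-quasi-homogeneous points of $V$ form the support of the scheme $T_f\subset\PP^n$ on which a first syzygy matrix of the Jacobian ideal $J_f$ vanishes. For plane curves they showed that $S_f=Z_f$ precisely when there is no such point, and then $S_f$ is arithmetically Cohen-Macaulay. In the remaining case they asked for the equations of $S_f$, for conditions under which it is Cohen-Macaulay, and for the nature of the scheme residual to $S_f$ in $\sK$.

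These three questions are closely linked. Each linear form $\ell$ without zeros on $\Sing V$ gives a local equation $f/\ell^d$ of $V$, hence a \emph{Milnor scheme} of degree $\mu(V)$. This scheme depends on $\ell$ as soon as one singularity is not quasi-homogeneous. Let $\fc_f$ be the intersection of the ideals of all the Milnor schemes, and put
\begin{equation}\label{eq:ak}
\fa_k=J_f+(\fc_f:f^k),\qquad 0\le k\le n-1.
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $V=V(f)\subset\PP^n$, $n\ge2$, be a hypersurface with isolated singularities.
\begin{enumerate}
\item The ideal of $S_f$ is $I_S=I_K:f^n=I_Z:f^{n-1}$. The scheme residual to $S_f$ in $\sK$ is the closure of the family of Milnor schemes.
\item One has
\begin{equation}\label{eq:sandwich}
\deg T_f\ \le\ \mu(V)-\tau(V)\ \le\ \deg\fa_1+\dots+\deg\fa_{n-1}.
\end{equation}
\item Equality holds on the left if and only if $S_f$ is cut out by equations of degree at most $2$ in $y$. Equality holds on the right if and only if the Tjurina ideal of every singular point has a Cohen-Macaulay Rees algebra, and then equations of degree at most $n$ in $y$ suffice. The left equality implies the right one, and for $n=2$ they are equivalent.
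\item $S_f$ is arithmetically Cohen-Macaulay if and only if equality holds on the right in \eqref{eq:sandwich} and the ideals $\fa_0,\dots,\fa_{n-1}$ are saturated.
\end{enumerate}
\end{theorem}

The proof identifies the quotient of the canonical module of $\sK$ by that of $S_f$. It is a ring, obtained by adjoining one nilpotent element to the coordinate ring of the family of Milnor schemes. For plane curves the criterion can be read directly on the syzygy matrix, see Corollary \ref{cor:plane}. For instance, the graph of a free curve $C$ is arithmetically Cohen-Macaulay if and only if $\deg T_f=\mu(C)-\tau(C)$.

One may also ask for the weaker property that $S_f$ be Cohen-Macaulay as a scheme. This property behaves irregularly, even for the simplest singularities.

\begin{theorem}\label{thm:ordinary}
Let $p$ be a point of multiplicity $m\ge3$ of a reduced plane curve $V(f)$, and assume that the terms of degrees $m$ and $m+1$ of a local equation at $p$ are general.
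\begin{enumerate}
\item The surface $S_f$ fails to be Cohen-Macaulay at some point over $p$ if and only if $m-1=\lfloor k^2/4\rfloor$ for an integer $k\ge6$, that is
\[
m=10,\ 13,\ 17,\ 21,\ 26,\ 31,\ \dots
\]
\item The Rees algebra of the Tjurina ideal at $p$ is Cohen-Macaulay if and only if $m\le9$.
\item If $S_f$ is cut out over $p$ by equations of degree at most $e$ in $y$, then $(e+1)^2\ge m$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. The Koszul hull is due to Bignalet-Cazalet \cite{BC}, and the multiplicities of the extra components of a symmetric algebra were computed in \cite{BCJ}. For ideals primary to the maximal ideal there are classical Cohen-Macaulay criteria in terms of reduction numbers and Hilbert coefficients \cite{GS,HM}. The link between quadratic equations, reduction number one and the entries of the syzygy matrix, which we use in Theorem \ref{thm:syz}, is also familiar for almost complete intersections, see \cite{HoSV}. Such local results do not decide whether $S_f$ is arithmetically Cohen-Macaulay, because there is a global obstruction (Corollary \ref{cor:large}). For ideals of higher dimension, criteria such as those of \cite{HH} assume that the ideal is generically a complete intersection, which for $J_f$ means that all singularities are quasi-homogeneous.

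By \cite{CPU}, the stalks of $\fc_f$ are the cores of the Tjurina ideals. The idea of relating the core to the canonical module of a Rees algebra comes from \cite{HS,PU}. The relation type of Jacobian ideals is studied in \cite{AP}, the Fitting ideals of Tjurina ideals of plane curves in \cite{DS}, and the Euler conductor, which appears in Lemma \ref{lem:euler}, in \cite{ZZ}.

The paper is organized as follows. Section 2 introduces the Milnor schemes and collects the known results that we use. Theorem \ref{thm:main} is proved in Section 3, together with some consequences and examples. Section 4 is devoted to plane curves and contains the proof of Theorem \ref{thm:ordinary}. In Section 5 we list what is left open.

\section{Notation and preliminary facts}
Throughout, $R=\CC[x_0,\dots,x_n]$ with $n\ge2$, and $V=V(f)\subset\PP^n$ is a hypersurface of degree $d$ whose singular set is finite. We assume that it is not empty, since otherwise $J_f$ is a complete intersection and $I_S=I_K$. For a homogeneous ideal $\fa\subseteq R$ defining a finite scheme, $\deg\fa$ is the length of that scheme and $\fa^{\sat}$ is the saturation of $\fa$. The unit ideal is saturated and has degree $0$.

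\subsection{The Jacobian ideal and the graph}
We put $f_i=\partial f/\partial x_i$ and $J_f=(f_0,\dots,f_n)$. Let $M_f$ be a matrix whose columns generate the syzygies of $f_0,\dots,f_n$, let $I_f$ be the ideal of its entries, and let $T_f\subset\PP^n$ be the scheme defined by $I_f$. The Koszul syzygies show that $J_f\subseteq I_f$.

Let $p\in\Sing V$, let $\sO_p$ be the local ring of $\PP^n$ at $p$, and let $g\in\sO_p$ be a local equation of $V$. We write $J_g$ for the ideal of the partial derivatives of $g$. The \emph{Tjurina ideal} is $J_g+(g)=J_f\sO_p$. The colengths $\mu_p$ of $J_g$ and $\tau_p$ of $J_g+(g)$ do not depend on $g$, and their sums over all singular points are $\mu(V)$ and $\tau(V)$. By K.~Saito's theorem \cite{S}, the singularity is quasi-homogeneous if and only if $g\in J_g$. The Brian\c con-Skoda theorem \cite{BS} gives in all cases
\begin{equation}\label{eq:BS}
g^n\in J_g.
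\end{equation}

The ring $B=R[y_0,\dots,y_n]$ is bigraded by the $x$-degree and the $y$-degree. We set
\[
I_K=(y_if_j-y_jf_i)_{i,j},\qquad I_Z=(y\cdot M_f),\qquad I_S=\ker\big(B\to R[t],\ y_i\mapsto f_it\big).
\]
Thus $B/I_Z$ is the symmetric algebra of $J_f$ and $\sR=B/I_S$ is its Rees algebra. We call $S_f$ \emph{arithmetically Cohen-Macaulay} if $\sR$ is a Cohen-Macaulay ring. We say that $S_f$ is \emph{cut out over $p$ in degree $\le e$} if the elements of $I_S$ of $y$-degree at most $e$ generate its ideal sheaf along $\{p\}\times\PP^n$.

The ideals $I_K$ and $I_S$ agree after inverting any nonzero $f_i$. Hence the minimal primes of $I_K$ are $I_S$ and the ideals $\fp B$, where $\fp\subset R$ is the ideal of a singular point. All of them have height $n$. We shall use two known results.

\begin{enumerate}
\item[(EN)] Since $I_K$ is the ideal of maximal minors of a $2\times(n+1)$ matrix and has height $n$, the Eagon-Northcott complex resolves $K=B/I_K$, see \cite[Section A2.6]{E}. So $K$ is Cohen-Macaulay of dimension $n+2$. Dualizing the last map of the complex, its canonical module $\omega_K$ has generators $e_0,\dots,e_{n-1}$, with $e_k$ of $y$-degree $n-k$, and defining relations
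\[
f_ie_k=y_ie_{k+1}\qquad(0\le i\le n,\ 0\le k\le n-2).
\]
\item[(HSV)] The ring $B/I_Z$ is Cohen-Macaulay, by \cite[Corollary 10.4]{HSV}; see also \cite[Theorem 4.1]{ABDM}.
\end{enumerate}

\subsection{Milnor schemes}
For $y\in\PP^n$ put $\ell_y=\sum y_ix_i$. Let $U\subset\PP^n$ be the open set of those $y$ for which $\ell_y$ has no zero on $\Sing V$.

\begin{definition}
For $y\in U$ let $g_y=f/\ell_y^d$. The \emph{Milnor scheme} $\sV_y\subset\PP^n$ is the scheme supported on $\Sing V$ whose ideal at each singular point is $J_{g_y}$. We denote by $\fv_y\subset R$ its saturated ideal, and we set $\fc_f=\bigcap_{y\in U}\fv_y$.
\end{definition}

Differentiating $g_y$, we see that near $\Sing V$ the scheme $\sV_y$ is defined by the forms
\begin{equation}\label{eq:milnor}
\ell_yf_i-d\,f\,y_i,\qquad 0\le i\le n.
\end{equation}
Each $J_{g_y}$ contains the $\mu_p$-th power of the maximal ideal of $\sO_p$. So $\fc_f$ defines a finite scheme, and it is the intersection of finitely many $\fv_y$. Since $\fv_y\subseteq J_f^{\sat}$, the ideal $\fa_0=J_f+\fc_f$ of \eqref{eq:ak} has saturation $J_f^{\sat}$ and degree $\tau(V)$.

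\begin{lemma}\label{lem:euler}
For $p\in\Sing V$ and $y\in U$, the Euler conductor $\fe_y=J_{g_y}:g_y\subseteq\sO_p$ has colength $\mu_p-\tau_p$ and is generated by the entries of $y\cdot M_f$. In particular $\sum_{y\in U}\fe_y=I_f\sO_p$.
\end{lemma}

\begin{proof}
The first claim follows from $\sO_p/\fe_y\cong J_f\sO_p/J_{g_y}$. Put $u=d\,f/\ell_y=\sum x_if_i/\ell_y$, so that $J_{g_y}$ is generated by the elements $f_i-uy_i$. If $\rho$ is a syzygy, then $u\,(y\cdot\rho)=-\sum\rho_i(f_i-uy_i)$. Conversely, suppose that $au=\sum b_i(f_i-uy_i)$. Then
\[
\rho=b-\frac{a+y\cdot b}{\ell_y}\,x
\]
is a local syzygy, hence a combination of the columns of $M_f$, and $y\cdot\rho=-a$.
\end{proof}

The Milnor schemes of one hypersurface can be quite different from each other. Even the least $k$ with $g^k\in J_g$, the Brian\c con-Skoda exponent studied in \cite{JKSY}, may depend on the local equation.

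\begin{example}\label{ex:BS}
Let $w=x_2^3x_3^3$ and $h=x_1^3w+\frac12w^2$, and consider the semi-quasi-homogeneous germ
\[
g=x_1^6+x_2^{11}+x_3^{11}+2x_1^3w+\tfrac12w^2,
\]
with partial derivatives $g_1,g_2,g_3$. We have
\[
\tfrac16x_1g_1+\tfrac1{11}(x_2g_2+x_3g_3)=g+\tfrac1{11}h,\qquad
h^2=\tfrac16x_1w^2g_1+\tfrac14w^4,
\]
and $x_ig_i=11x_i^{11}+6h$ for $i=2,3$. Hence $w^4\equiv\frac{36}{121}x_2x_3h^2$ modulo $(g_2,g_3)$. It follows that $h^2\in J_g$, and so $g^2\in J_g$.

Now let $G=g/(1+x_1)^d$ with $d>0$, so that $J_G=(g_1-\epsilon g,g_2,g_3)$ for a unit $\epsilon$. Modulo $J_G$, the same identities show that $h$ is a unit multiple of $g$ and that $h^2$ is a unit multiple of $x_1^4w^3=x_1^4x_2^9x_3^9$. This monomial belongs to the monomial basis of the Milnor algebra of $x_1^6+x_2^{11}+x_3^{11}$, which is also a basis of the Milnor algebra of $G$ by \cite[Section 12]{AGV}. Therefore $G^2\notin J_G$.
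\end{example}

\section{The main theorem and some consequences}
We first describe the residual scheme and the equations of $S_f$. By (EN), the ideal $I_K$ is unmixed, so that
\[
I_K=I_S\cap Q,
\]
where $Q$ is the intersection of the $\fp B$-primary components. The scheme $\sV\subset\PP^n\times\PP^n$ defined by $Q$ is the residual of $S_f$ in $\sK$. The form $\sigma=\sum x_iy_i$ lies in no minimal prime of $I_K$.

\begin{theorem}\label{thm:equations}
Over $U$, the second projection $\sV\to\PP^n$ is finite and flat with fibres $\sV_y$. Moreover
\[
Q\cap R=\fc_f,\qquad I_Z=I_K:f,\qquad I_S=I_K:f^n=I_Z:f^{n-1}.
\]
The component of $\sV_y$ at $p$ is independent of $y$ if and only if $(V,p)$ is quasi-homogeneous.
\end{theorem}

\begin{proof}
The Euler relation gives $\sigma f_i-d\,f\,y_i=\sum_jx_j(y_jf_i-y_if_j)\in I_K$. After inverting $\sigma$ these elements generate $I_K$, because they express $\nabla f$ as a multiple of $y$. By \eqref{eq:milnor}, the fibre of $\sK$ over $y\in U$ coincides with $\sV_y$ near $\Sing V$.

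Next, $S_f$ does not meet $\Sing V\times U$. Indeed, let $(p,y)\in S_f$ with $p$ singular. There is a holomorphic arc $\gamma$ in $\CC^{n+1}$, with $\gamma(0)$ representing $p$, such that $y=\lim_{t\to0}t^{-\nu}\nabla f(\gamma(t))$, where $\nu$ is the order of $\nabla f\circ\gamma$. By the chain rule $f\circ\gamma$ has order greater than $\nu$. Hence $\ell_y(\gamma(0))=\lim t^{-\nu}d\,f(\gamma(t))=0$.

So the fibres of $\sV$ over $U$ are the schemes $\sV_y$. They have constant length $\mu(V)$, hence the direct image of $\sO_{\sV}$ is locally free on $U$. A form $a\in R$ therefore vanishes on $\sV$ over $U$ if and only if it vanishes on every $\sV_y$. As $Q$ is unmixed, this gives $Q\cap R=\fc_f$. By \eqref{eq:BS} we have $f^n\in\fc_f\subset Q$. Since $I_S$ is prime and $f\notin I_S$, we get $I_K:f^n=I_S$.

By (EN) and (HSV), the associated primes of $I_K:f$ and of $I_Z$ are minimal primes of $I_K$. So it is enough to compare these two ideals after inverting $\sigma$. There they agree, by the computation in the proof of Lemma \ref{lem:euler}, performed with variable $y$.

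Finally, take $y\ne y'$ in $U$. The difference of $f_i-d\,fy_i/\ell_y$ and $f_i-d\,fy'_i/\ell_{y'}$ is, for some $i$, a unit multiple of $f$ at $p$. So $J_{g_y}=J_{g_{y'}}$ forces $g_y\in J_{g_y}$. Conversely, at a quasi-homogeneous point every $J_{g_y}$ is the Tjurina ideal.
\end{proof}

We now introduce the ring which governs the depth of $\sR$. In $(B/Q)[1/\sigma]$ put
\[
u=\frac{d\,f}{\sigma},\qquad \Omega=(B/Q)[u]=\sum_{k=0}^{n-1}Bu^k .
\]
The element $u$ has $y$-degree $-1$, and by Theorem \ref{thm:equations} it satisfies
\begin{equation}\label{eq:u}
f_i=uy_i,\qquad u^n=0,\qquad \{a\in R\mid au^k=0\}=\fc_f:f^k .
\end{equation}
Fix a linear form $z\in R$ without zeros on $\Sing V$, and let $P=\CC[z,y_0,\dots,y_n]$. Since $R/\fc_f$ is finite over $\CC[z]$, the ring $\Omega$ is a finite bigraded $P$-module. Its rank is $\mu(V)$, again by Theorem \ref{thm:equations}.

\begin{proposition}\label{prop:dual}
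The ring $\sR$ is Cohen-Macaulay if and only if $\Omega$ is a maximal Cohen-Macaulay $K$-module, and the same holds after any localization. Moreover, in all cases
\begin{equation}\label{eq:dual}
I_S/I_K\cong\Hom_P(\Omega,P)(-1),
\end{equation}
where the shift refers to the $y$-degree and the shift in $x$-degree is omitted.
\end{proposition}

\begin{proof}
By (EN) and \eqref{eq:u}, the rule $e_k\mapsto u^k$ defines a surjection $\psi:\omega_K\to\Omega(-n)$. At a prime $\fp B$ the variable $y_0$ is invertible, so $\omega_K$ is generated there by $e_0$, while $\Omega$ agrees there with $K$. Hence $\psi$ is an isomorphism at each $\fp B$. These are the only associated primes of $\Omega$. So $\ker\psi$ consists of the elements of $\omega_K$ which vanish at all $\fp B$.

An element killed by $I_S$ has this property, because $I_S\not\subseteq\fp B$. Conversely, if $\eta$ has this property, then $I_S\eta$ vanishes at every minimal prime of $K$, and so $I_S\eta=0$. Thus $\ker\psi=\Hom_K(\sR,\omega_K)=\omega_{\sR}$, and we have an exact sequence
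\begin{equation}\label{eq:omega}
0\longrightarrow\omega_{\sR}\longrightarrow\omega_K\longrightarrow\Omega(-n)\longrightarrow0 .
\end{equation}

Recall that $M\mapsto M^\vee=\Hom_K(M,\omega_K)$ is an exact duality on maximal Cohen-Macaulay modules \cite[Theorem 3.3.10]{BH}, and that the kernel of a surjection of such modules is again one. If $\sR$ is Cohen-Macaulay, then dualizing $0\to I_S/I_K\to K\to\sR\to0$ gives $\Omega(-n)\cong(I_S/I_K)^\vee$, which is maximal Cohen-Macaulay.

In general, dualizing \eqref{eq:omega} gives an exact sequence $0\to\Omega(-n)^\vee\to K\to\omega_{\sR}^\vee$. The kernel of the last map is the annihilator of $\omega_{\sR}$, namely $I_S/I_K$. By local duality $\Omega(-n)^\vee\cong\Hom_P(\Omega(-n),P(-n-1))$, which proves \eqref{eq:dual}. If $\Omega$ is maximal Cohen-Macaulay, then so is $\omega_{\sR}$, and the map $K\to\omega_{\sR}^\vee$ is onto. Hence $\sR\cong\omega_{\sR}^\vee$ is Cohen-Macaulay. These arguments apply equally to localizations of $K$.
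\end{proof}

\begin{theorem}\label{thm:aCM}
One has $\sum_{k=0}^{n-1}\deg\fa_k\ge\mu(V)$. The graph $S_f$ is arithmetically Cohen-Macaulay if and only if equality holds and all the $\fa_k$ are saturated.
\end{theorem}

\begin{proof}
Put $F^k=u^k\Omega=\sum_{i\ge k}Bu^i$ and $G^k=F^k/F^{k+1}$. By \eqref{eq:u}, the part of $y$-degree $-k$ of $F^k$ is $Ru^k\cong R/(\fc_f:f^k)$, and that of $F^{k+1}$ is $J_fu^k$. As $G^k$ is generated over $B$ by $u^k$, we obtain a surjection
\[
\pi_k:(R/\fa_k)[y_0,\dots,y_n]\longrightarrow G^k
\]
which is bijective in the lowest $y$-degree. Its source has rank $\deg\fa_k$ over $P$. Therefore
\[
\mu(V)=\sum_k\rank_PG^k\le\sum_k\deg\fa_k .
\]

By Proposition \ref{prop:dual}, the ring $\sR$ is Cohen-Macaulay if and only if $\Omega$ is free over $P$. Suppose that equality holds and that the $\fa_k$ are saturated. Then the source of $\pi_k$ is free over $P$ and the kernel of $\pi_k$ has rank zero. So $\pi_k$ is bijective, every $G^k$ is free, and $\Omega$ is free.

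Conversely, suppose that $\Omega$ is free, and choose a bihomogeneous basis. The $P$-submodule generated by the elements of $y$-degree at most $-k$ is exactly $F^k$. Hence $F^k$ is spanned by the basis elements of $y$-degree at most $-k$, and $G^k$ is free on those of $y$-degree $-k$. The latter also form a $\CC[z]$-basis of the lowest part $R/\fa_k$ of $G^k$. Thus $\fa_k$ is saturated and $\deg\fa_k=\rank_PG^k$.
\end{proof}

The same argument has a local form. Write $a_k(p)=\dim\sO_p/\fa_k\sO_p$, so that $a_0(p)=\tau_p$.

\begin{theorem}\label{thm:local}
For $p\in\Sing V$ one has $a_1(p)+\dots+a_{n-1}(p)\ge\mu_p-\tau_p$. Equality holds if and only if the Rees algebra of $J_f\sO_p$ is Cohen-Macaulay. In this case:
\begin{enumerate}
\item $S_f$ is cut out over $p$ in degree $\le1+\max\{k\mid a_k(p)\ne0\}\le n$;
\item for every $y\in U$ and every $k$, the algebra $A_y=\sO_p/J_{g_y}$ satisfies $\dim g_y^kA_y/g_y^{k+1}A_y=a_k(p)$.
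\end{enumerate}
\end{theorem}

\begin{proof}
Set $z=1$ and localize at $p$. Then $\sR$ becomes the Rees algebra of $J_f\sO_p$, and $\Omega$ becomes a finite graded module $\Omega_p$ of rank $\mu_p$ over $\CC[y]=\CC[y_0,\dots,y_n]$. The source of $\pi_k$ becomes $(\sO_p/\fa_k\sO_p)[y]$, which is always free over $\CC[y]$. The proof of Theorem \ref{thm:aCM} now gives the inequality and the criterion for equality.

In case of equality, $\Omega_p$ has a basis with $a_k(p)$ elements of degree $-k$. By \eqref{eq:dual}, the localization of $I_S/I_K$ has a $\CC[y]$-basis with $a_k(p)$ elements of degree $k+1$. This proves (1). For $y\in U$, the fibre of $\Omega_p$ at $y$ is $A_y$, and $u$ maps to a unit multiple of $g_y$. The filtration by powers of $u$ has free quotients, so it specializes to the filtration by powers of $g_y$ with the same ranks. This proves (2).
\end{proof}

We turn to the syzygy matrix. The next statement is a quantitative form of the criterion of \cite{ABDM}.

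\begin{theorem}\label{thm:syz}
Let $p\in\Sing V$ and $I=J_f\sO_p$. Then $\dim\sO_p/I_f\sO_p\le\mu_p-\tau_p$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim\sO_p/I_f\sO_p=\mu_p-\tau_p$;
\item[(b)] the Euler conductor $\fe_y$ does not depend on $y\in U$;
\item[(c)] $S_f$ is cut out over $p$ in degree $\le2$;
\item[(d)] $I^2=J_{g_y}I$ for some $y\in U$.
\end{enumerate}
They imply that the Rees algebra of $I$ is Cohen-Macaulay and that $\fc_f\sO_p=I_fI$. For $n=2$ they are equivalent to the Cohen-Macaulayness of the Rees algebra of $I$.
\end{theorem}

\begin{proof}
The inequality and the equivalence of (a) and (b) follow from Lemma \ref{lem:euler}.

Assume (b). Then $(\fc_f:f)\sO_p=\bigcap_y\fe_y=I_f\sO_p$, and this ideal contains $I$, hence $f$. So $a_1(p)=\mu_p-\tau_p$ and $a_k(p)=0$ for $k\ge2$. Theorem \ref{thm:local} gives (c) and the Cohen-Macaulayness. Moreover $\fc_f\sO_p\subseteq I$, and by \eqref{eq:milnor} an element $\sum b_if_i$ lies in $J_{g_y}$ if and only if $\sum b_iy_i\in\fe_y=I_f\sO_p$. This holds for all $y\in U$ if and only if all $b_i$ lie in $I_f\sO_p$. Hence $\fc_f\sO_p=I_fI$.

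For the next two implications fix $y\in U$, and choose coordinates in which both $p$ and $y$ are $(1:0:\dots:0)$. Then $J=J_{g_y}$ is generated by the regular sequence $f_1,\dots,f_n$, and $I=J+(f_0)$. Suppose that $S_f$ is cut out over $p$ in degree $\le e$. Since $(p,y)\notin S_f$, there is an element of $I_S$ of $y$-degree $e$ in which the coefficient of $y_0^e$ is a unit at $p$. Substituting $y_i=f_i$ we get
\begin{equation}\label{eq:red}
I^e=JI^{e-1}.
\end{equation}
Thus (c) implies (d). Assume (d), and let $(A_0,\dots,A_n)$ be a syzygy. Then $A_0I\subseteq J$, and
\[
\sum_{i=1}^n(A_if_0)f_i=-A_0f_0^2\in A_0IJ\subseteq J^2 .
\]
As $J/J^2$ is free over $\sO_p/J$ on $f_1,\dots,f_n$, all the $A_i$ lie in $J:I=\fe_y$. This gives (a).

Finally let $n=2$. By \eqref{eq:BS} every $\fe_y$ contains $I$, so $\fa_1\sO_p=\bigcap_y\fe_y$. This ideal has colength $\mu_p-\tau_p$ if and only if (b) holds, and we conclude by Theorem \ref{thm:local}.
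\end{proof}

Since $S_f=\sK$ over the complement of $\Sing V$, Theorem \ref{thm:main} follows from Theorems \ref{thm:equations} and \ref{thm:aCM} and, summing over the singular points, from Theorems \ref{thm:local} and \ref{thm:syz}. For plane curves the ideal $\fc_f$ can be eliminated from the statement.

\begin{corollary}\label{cor:plane}
Let $C=V(f)$ be a reduced plane curve. Then $I_S=I_Z:f$, and $S_f$ is arithmetically Cohen-Macaulay if and only if
\[
\deg T_f=\mu(C)-\tau(C)\qquad\text{and}\qquad J_f^{\sat}=J_f+(I_fJ_f)^{\sat}.
\]
If $C$ is free, the second condition always holds.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:syz}, the first condition is equivalent to the equality in Theorem \ref{thm:aCM}. When it holds, $\fa_1=\fc_f:f=I_f^{\sat}$ is saturated and $\fa_0=J_f+(I_fJ_f)^{\sat}$. For a free curve $J_f$ is saturated.
\end{proof}

\begin{corollary}\label{cor:large}
If $S_f$ is arithmetically Cohen-Macaulay, then every form of degree at most $d-2$ in $J_f^{\sat}$ vanishes on all the Milnor schemes. In particular, if $\tau(V)\le d-2$, then $S_f$ is arithmetically Cohen-Macaulay if and only if all singularities of $V$ are quasi-homogeneous.
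\end{corollary}

\begin{proof}
The first claim follows from $J_f^{\sat}=J_f+\fc_f$, as $J_f$ is generated in degree $d-1$. The saturated ideal of a scheme of length $\tau(V)$ is generated in degrees at most $\tau(V)$. So if $\tau(V)\le d-2$, we get $J_f^{\sat}=\fv_y$, that is $\mu(V)=\tau(V)$. Conversely, if all singularities are quasi-homogeneous, then $\fa_0=J_f^{\sat}$ and $\fa_k=R$ for $k\ge1$.
\end{proof}

\begin{example}
(1) A P\l oski curve of degree $d\ge5$ is free and has a single singular point, with $\mu-\tau=\lceil d/2\rceil-2$; see \cite[Section 4]{ABDM}. Its equation is a polynomial in $x_0$ and $x_0x_2+x_1^2$, so it has the syzygy $(0,x_0,-2x_1)$ and $\deg T_f=1$. Hence $S_f$ is arithmetically Cohen-Macaulay for $d=5,6$ and for no larger $d$. The cases $d=6$ and $d=8$ were found by computer in \cite{ABDM}.

(2) The germ $x_1^2x_2^2+x_1^5+x_2^5$ has $\mu=11$ and $\tau=10$. Every $\fe_y$ is the maximal ideal, so the conditions of Theorem \ref{thm:syz} hold. Adding a general form of degree $d\ge13$ in $x_1,x_2$, we obtain a curve with this singularity and no other. Its graph is a Cohen-Macaulay surface, but it is not arithmetically Cohen-Macaulay, by Corollary \ref{cor:large}.

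(3) Adding a general form of large degree to the germ of Example \ref{ex:BS}, we obtain a surface in $\PP^3$ for which property (2) of Theorem \ref{thm:local} fails. So the Rees algebra of its Tjurina ideal is not Cohen-Macaulay.
\end{example}

\section{The graph over ordinary multiple points of plane curves}
In this section we prove Theorem \ref{thm:ordinary}. We slice $S_f$ by polar curves, and we reduce the problem to interpolation in a weighted plane.

Let $(\sO,\fm)$ be the local ring of $\PP^2$ at $p=(1:0:0)$. Write a local equation as $g=F+h+\cdots$, where $F$ and $h$ are binary forms of degrees $m$ and $m+1$, and $F$ is squarefree. Put $N=m-1$. Subscripts on $g$ and $F$ denote partial derivatives. The Tjurina ideal is
\[
I=(g_1,g_2,\tilde h),\qquad\text{where}\quad \tilde h=x_1g_1+x_2g_2-mg=h+\cdots.
\]
Since $F_1$ and $F_2$ are coprime, $\fm^N$ is integral over $(g_1,g_2)$, and so is $I$. Hence the blow-up of $I$, which is the part of $S_f$ over $\operatorname{Spec}\sO$, is covered by the chart
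\[
\Lambda=\sO[t,w],\qquad t=g_2/g_1,\quad w=\tilde h/g_1,
\]
and by the chart obtained by exchanging $g_1$ and $g_2$. For $\lambda\in\CC$ let $\sO_\lambda=\sO/(g_2-\lambda g_1)$ be the local ring of a polar curve, and consider $\sO_\lambda[w]\subset\sO_\lambda[1/g_1]$. The second chart gives the corresponding objects for $\lambda=\infty$.

\begin{lemma}\label{lem:delta}
The surface $S_f$ is Cohen-Macaulay over $p$ if and only if $\delta_\lambda=\dim\sO_\lambda[w]/\sO_\lambda$ is independent of $\lambda\in\PP^1$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is finite over $\sO[t]$, and the two agree away from $p$. So $D=\Lambda/\sO[t]$ is a finite $\CC[t]$-module. Put $\Lambda_\lambda=\Lambda/(t-\lambda)$. As $\Lambda$ is a domain and $\sO[t]/(t-\lambda)=\sO_\lambda$, we have an exact sequence
\[
0\longrightarrow(0:_Dt-\lambda)\longrightarrow\sO_\lambda\longrightarrow\Lambda_\lambda\longrightarrow D/(t-\lambda)D\longrightarrow0 .
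\]
The first term vanishes, because it has finite length and $\sO_\lambda$ has depth one. Thus $D$ is free, say of rank $\delta$. The kernel of $\Lambda_\lambda\to\sO_\lambda[w]$ is the largest submodule of finite length of $\Lambda_\lambda$, and its length is $\delta-\delta_\lambda$. So $\Lambda$ is Cohen-Macaulay along $t=\lambda$ if and only if $\delta_\lambda=\delta$. This holds for general $\lambda$, since an integral surface has finitely many non-Cohen-Macaulay points. The second chart is treated in the same way.
\end{proof}

Let $\Gamma\subset\PP^1$ be a divisor of degree $N$ and let $v\in H^0(\sO_\Gamma(2))$. For $j\ge0$ consider
\[
\operatorname{ev}_j:\bigoplus_{0\le b\le j/2}H^0(\sO_{\PP^1}(j-2b))\longrightarrow H^0(\sO_\Gamma(j)),\qquad(q_b)\longmapsto\sum q_bv^b .
\]
Choose an affine coordinate $x$ on a chart containing $\Gamma$. The source becomes the space $L_j$ spanned by the monomials $x^av^b$ with $a+2b\le j$. Its dimension is
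\[
N_j=\lfloor(j+2)^2/4\rfloor=1,\ 2,\ 4,\ 6,\ 9,\ 12,\ \dots
\]
If $\operatorname{ev}_j$ is injective, then so is $\operatorname{ev}_{j-1}$. If it is surjective, then so is $\operatorname{ev}_{j+1}$. We call $(\Gamma,v)$ \emph{good} if all the $\operatorname{ev}_j$ have maximal rank.

\begin{lemma}\label{lem:interp}
Let $N\ge2$.
\begin{enumerate}
\item For every $\Gamma$ and general $v$, the pair $(\Gamma,v)$ is good. Moreover, the restriction of $\operatorname{ev}_4$ to the span of the eight monomials with $b\le1$ has maximal rank.
\item If $N$ is none of the $N_j$, then the pairs which are not good have codimension at least $2$ among all pairs $(\Gamma,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be one of the spaces of monomials in question; only finitely many of them need to be considered. For $M\gg0$, the substitution $v=x^M$ embeds $L$ in $\CC[x]$. Choose $c\in\CC$ at which the Wronskian of the image does not vanish. Then evaluation on the divisor $Nc$ has maximal rank. By semicontinuity the same holds on $c+\epsilon\Gamma$ for small $\epsilon\ne0$. As $L$ is invariant under affine substitutions in $x$, some $v$ works for $\Gamma$ itself, and hence so does a general one.

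(2) By (1), we may restrict to reduced $\Gamma$, that is to $N$-tuples of points $(\xi_i,v_i)\in\mA^2$ with distinct $\xi_i$. Let $N_{j-1}<N<N_j$, so that $j\ge2$.

Fix the $\xi_i$. The nonzero $\Phi\in L_{j-1}$ divisible by exactly $a$ of the factors $x-\xi_i$ depend, up to scalars, on at most $N_{j-1-a}-1$ parameters. For each of them, the tuples $(v_i)$ with all $\Phi(\xi_i,v_i)=0$ depend on at most $a$ parameters. Since $N_{j-1-a}-1+a\le N_{j-1}-1\le N-2$, the map $\operatorname{ev}_{j-1}$ is injective outside codimension $2$.

Suppose that $\operatorname{ev}_j$ fails to be surjective along an irreducible divisor. The equation of this divisor involves one of the points, say the last. Then for $N-1$ general points, which impose independent conditions, the subspace $L'\subset L_j$ of polynomials vanishing at them has a curve in its base locus. Also $\dim L'\ge2$.

Give $x$ weight $1$ and $v$ weight $2$. We claim that $L'$ contains an irreducible polynomial $\Phi$ of weighted degree exactly $j$. The pairs consisting of $N-1$ independent points and a member of $L_j$ through them form a vector bundle over an open set of $(\mA^2)^{N-1}$, and the required property is open. So it is enough to exhibit one such pair. Take $v-x^j$ and $N-1$ general points on this curve. They are independent, because only the scalar multiples of $v-x^j$ in $L_j$ vanish on the whole curve. This proves the claim.

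The base curve must be $\Phi=0$. So $\Phi$ divides every member of $L'$, and comparing weighted degrees gives $\dim L'=1$, a contradiction.
\end{proof}

The tangent cone of the polar curve defines the divisor $\Gamma_\lambda=V(F_2-\lambda F_1)\subset\PP^1$, which carries the section $v_\lambda=h/F_1$ of $\sO_{\Gamma_\lambda}(2)$.

\begin{lemma}\label{lem:good}
Put $\delta^*=\binom N2-\sum_j\max(N-N_j,0)$. If $(\Gamma_\lambda,v_\lambda)$ is good, then $\delta_\lambda=\delta^*$. If $N=N_j$ and $\operatorname{ev}_j$ is not injective for this pair, then $\delta_\lambda<\delta^*$.
\end{lemma}

\begin{proof}
Let $s$ be a linear form in $x_1,x_2$ without zeros on $\Gamma_\lambda$, and let $\bar\sO=\sO_\lambda[\fm/s]$ be the blow-up of the maximal ideal. As the polar curve has multiplicity $N$, we have $\dim\bar\sO/\sO_\lambda=\binom N2$ and $s^j\bar\sO/s^{j+1}\bar\sO=H^0(\sO_{\Gamma_\lambda}(j))$. The element $g_1/s^N$ is a unit of $\bar\sO$. So $w\in s^2\bar\sO$, and its initial form is $v_\lambda$.

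Give $x_1,x_2,w$ the weights $1,1,2$. The image of $\sO_\lambda[w]$ in $\bar\sO/s^{j+1}\bar\sO$ is spanned by the monomials of weight at most $j$. Those of weight $j$ span the image of $\operatorname{ev}_j$ in $s^j\bar\sO/s^{j+1}\bar\sO$.

Suppose that the pair is good, and let $j$ be least with $N_j\ge N$. The ring $\sO_\lambda[w]$ contains $s^i\bar\sO$ for $i\gg0$, hence for $i=j$ by descending induction. The monomials of weight less than $j$ are independent modulo $s^j\bar\sO$. So $\sO_\lambda[w]$ has colength $\sum_{i<j}(N-N_i)$ in $\bar\sO$, as claimed.

If $N=N_j$ and $\operatorname{ev}_j$ has a kernel, then the image of $\sO_\lambda[w]$ in $\bar\sO/s^{j+1}\bar\sO$ has dimension less than $N_0+\dots+N_j$. So the colength is strictly larger than $\sum_{i<j}(N-N_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
For fixed $\lambda$, the map $(F,h)\mapsto(\Gamma_\lambda,v_\lambda)$ is smooth. Indeed $F\mapsto F_2-\lambda F_1$ is linear and onto, and for fixed $F$ so is $h\mapsto v_\lambda$. Hence for general $(F,h)$ and general $\lambda$, the pair $(\Gamma_\lambda,v_\lambda)$ has the properties of Lemma \ref{lem:interp}(1).

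(1) Suppose that $N$ is none of the $N_j$. By Lemma \ref{lem:interp}(2), each $\lambda\in\PP^1$ excludes a set of pairs $(F,h)$ of codimension at least $2$. So for general $(F,h)$ all the pairs $(\Gamma_\lambda,v_\lambda)$ are good. By Lemmas \ref{lem:delta} and \ref{lem:good}, the surface $S_f$ is Cohen-Macaulay over $p$.

Suppose now that $N=N_j$. The $\Gamma_\lambda$ are the fibres of the map $\varphi=(F_1:F_2):\PP^1\to\PP^1$ of degree $N$. For a form $q$ of degree $j-2b$, the product $qh^b$ is a section of $\sO(j)\otimes\varphi^*\sO(b)$. So the maps $\operatorname{ev}_j$ are the fibres of a map of vector bundles of rank $N$,
\[
\bigoplus_{0\le b\le j/2}\sO_{\PP^1}(-b)^{\oplus(j-2b+1)}\longrightarrow\varphi_*\sO_{\PP^1}(j),
\]
which is generically bijective. By Riemann-Roch the target has degree $j+1-N$. The number of zeros of the determinant, counted with multiplicity, is therefore
\[
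j+1-N+\sum_b b\,(j-2b+1)=\sum_{2\le b\le j/2}(b-1)(j-2b+1).
\]
For $j\le3$ this number is zero, so all pairs are good and $S_f$ is Cohen-Macaulay over $p$. For $j\ge4$ it is positive, so $\delta_\lambda$ is not constant and $S_f$ is not Cohen-Macaulay over $p$. Setting $k=j+2$ gives (1).

(3) By \eqref{eq:red} we have $I^e=J_{g_y}I^{e-1}$ for $y\in U$. The ideals $J_{g_y}$ and $(g_1,g_2)$ come from local equations which differ by a unit, and we first pass from one to the other. The relation \eqref{eq:red} was deduced from the fact that $S_f$ misses the point of $\{p\}\times\PP^2$ at which the two generators of $J_{g_y}$ vanish. The same holds for $g_1,g_2$, because the two charts above cover the blow-up. Hence $I^e=(g_1,g_2)I^{e-1}$, and so
\[
w^e\in\sO_\lambda+\sO_\lambda w+\dots+\sO_\lambda w^{e-1}.
\]
The monomials of weight at most $2e$ are then dependent modulo $s^{2e+1}\bar\sO$. For a good pair this forces $(e+1)^2=N_{2e}>N=m-1$.

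(2) If the Rees algebra of $I$ is Cohen-Macaulay, we may take $e=2$ by Theorem \ref{thm:syz}, and (3) gives $m\le9$.

Conversely let $N\le8$, and let $\lambda$ be general. By Lemma \ref{lem:interp}(1), the monomials of weight $4$ with $b\le1$ span $s^4\bar\sO/s^5\bar\sO$. Multiplying by powers of $s$ and using descending induction, we get $w^2\in s^4\bar\sO\subseteq\sO_\lambda+\sO_\lambda w$. This means that $I^2\sO_\lambda=g_1I\sO_\lambda$.

Let $A_0\tilde h+A_1g_1+A_2g_2=0$ be any relation in $\sO$. Then $A_0I\subseteq(g_1,g_2)$, and in $\sO_\lambda$ we have
\[
(A_1+\lambda A_2)\tilde h\,g_1=-A_0\tilde h^2\in g_1A_0I\sO_\lambda\subseteq g_1^2\sO_\lambda .
\]
Hence $(A_1+\lambda A_2)\tilde h\in(g_1,g_2)$. Using two values of $\lambda$, we see that $A_0,A_1,A_2$ all lie in $(g_1,g_2):I$, an ideal of colength $\mu_p-\tau_p$. The coefficients of these relations generate a Fitting ideal of $I$, which does not depend on the choice of three generators and so equals $I_f\sO$. Thus condition (a) of Theorem \ref{thm:syz} holds, and the Rees algebra of $I$ is Cohen-Macaulay.
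\end{proof}

\section{Closing remarks}
In \cite[Section 5]{ABDM} the residual of $S_f$ in $\sK$ is described as the pull-back of a zero-dimensional scheme of degree $\mu(C)$. This is correct for the underlying cycle. By Theorem \ref{thm:equations}, it is correct for the scheme only when all singularities are quasi-homogeneous. In general one has the whole family of schemes $\sV_y$ of degree $\mu(C)$, and the canonical subscheme of the plane attached to it is the one defined by $\fc_f$.

Some problems are not settled here. When the right inequality in \eqref{eq:sandwich} is strict, we know $I_S$ as a colon ideal and through the duality \eqref{eq:dual}, but we have no list of minimal generators. Theorem \ref{thm:ordinary}(3) shows that their $y$-degrees are unbounded, already for plane curves. For $S_f$ to be Cohen-Macaulay as a scheme, Proposition \ref{prop:dual} gives a criterion in every dimension: the modules $\Omega_p$ must define vector bundles on the second factor $\PP^n$. We have made this explicit only for general ordinary points of plane curves. Finally, we have not treated the problem, also raised in \cite{ABDM}, of bounding $\mu-\tau$ in terms of the degrees of the Jacobian syzygies.

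\end{document}
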